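# A pole-counting proof that Picard–Fuchs solutions give flat equisingular connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcolli attaches a flat connection to solutions of the Picard–Fuchs equations of sliced graph hypersurfaces. She deduces its equisingularity from the locality of counterterms in quantum field theory. We give a short proof that uses no locality theorem: the slices have such small dimension that the connection is abelian, and equisingularity then says only that certain poles are simple. We also determine when the assumption that the slices are generic can be dropped.

## 1. Previous work and what is new

The main theorem of [M] is Theorem 5.3, which passes from regular singular Picard–Fuchs equations to the equisingular connections of Connes and Marcolli [CM1]. (Theorem 4.4 of [M], on Leray regularization, is independent of it and is not treated here.)

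The only proof I know is the original one. It continues Mellin transforms using expansions obtained from resolution of singularities, and checks flatness by computation. For equisingularity it invokes the theorem that BPHZ counterterms in minimal subtraction do not depend on the mass scale ([Col, §5.8.1], [CM2, Proposition 1.44]). That theorem concerns unsliced Feynman integrals, and [M] asserts that its argument carries over to sliced, localized ones.

We replace this appeal by two observations.

1. A slice is too small to give nonzero periods to both a subgraph and its quotient. All subdivergence terms therefore vanish.
2. A generic slice has only nodes. A node has one vanishing cycle, so its periods have no logarithms and their Mellin transforms have simple poles.

The resulting proof is Section 3. It uses Bertini's theorem, generic smoothness and the form of the solutions of a regular singular differential equation. It uses no lemma of [M], no resolution of singularities and no BPHZ recursion. It also gives more: equisingularity holds for every holomorphic form, and the counterterms are explicit. The results on special slices in Section 4 appear to be new as well.

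Some ingredients have known stronger forms. Locality of counterterms is studied for general graded Hopf algebras in [CK, CM1, EGP], whereas we need only the elementary abelian case. The facts about graph hypersurfaces in Lemmas 1 and 3 also follow from Patterson [P] and Denham–Schulze–Walther [DSW]. We prove what we need directly.

## 2. Definitions and statements

### Slices

Let $\Gamma$ be a one-particle-irreducible graph of a scalar theory, with internal edge set $E$ and $L\ge1$ loops. Its graph polynomial is
$$\Psi_\Gamma(t)=\sum_{\text{spanning trees }\mathcal T}\ \prod_{e\notin\mathcal T}t_e=\det M_\Gamma(t).$$
Here $M_\Gamma(t)$ is a symmetric $L\times L$ matrix, linear in $t\in\mathbb C^E$. Note that $\Psi_\Gamma$ has degree at most one in each variable.

Let $c(\Gamma)$ be the codimension in $\mathbb C^E$ of the singular locus $\Sigma=\{d\Psi_\Gamma=0\}$. For $L=1$ this locus is empty and $c(\Gamma)=\infty$.

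A *slice* is a pair $x=(\Gamma,\Pi)$, where $\Pi\subset\mathbb C^E$ is a linear subspace. Its coproduct is
$$\Delta x=x\otimes1+1\otimes x+\sum_\gamma\big(\gamma,\Pi\cap\mathbb C^{E(\gamma)}\big)\otimes\big(\Gamma/\gamma,\Pi\cap\mathbb C^{E\setminus E(\gamma)}\big).\tag{1}$$
The sum is the Connes–Kreimer sum over subgraphs [CK], and is empty if $L=1$. A disconnected $\gamma$ stands for the product of its components. Coassociativity is inherited from [CK], because a subquotient with edge set $S$ always carries the subspace $\Pi\cap\mathbb C^S$.

Given a collection of slices, let $\mathcal X$ consist of them and all their subquotients. The polynomial algebra $\mathcal H=\mathbb C[\mathcal X]$ is a connected Hopf algebra, graded by loop number. Write $G$ for its group of characters under convolution $*$, and $\mathfrak g$ for the Lie algebra of $G$. Let $Y$ be the grading operator, so that $u^Y$ acts as $u^L$ in degree $L$.

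### Periods

Put $k=\dim\mathbb P\Pi$. Near an isolated singular point of $\{\Psi_\Gamma|_\Pi=0\}\subset\mathbb P\Pi$, let $f$ be $\Psi_\Gamma|_\Pi$ in an affine chart, and let $\alpha$ be a holomorphic $k$-form. The solutions of the regular singular Picard–Fuchs equation of $\alpha$ are the periods
$$J(s)=\int_{\delta(s)}\frac{\alpha}{df},$$
where $\delta(s)$ is a flat family of classes in the reduced homology $\widetilde H_{k-1}(F_s;\mathbb C)$ of the Milnor fibres [AGV].

For each $x\in\mathcal X$, choose a form and a solution at each isolated singular point. As in [M, §5.3], let $J_x$ be the sum of these solutions. If there are no vanishing cycles, then $J_x=0$. This is so when $\dim\Pi\le1$ or $L=1$.

The forms singled out in [M] are $\alpha=P_\Gamma^\ell\,\Omega$ with $\ell\ge0$, where $P_\Gamma$ is the second Symanzik polynomial and $\Omega$ is the projective volume form.

### The connection

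Let $K$ and $\mathcal O$ be the rings of meromorphic and holomorphic germs at $z=0$. Fix an integer spacetime dimension $D\ge1$ and a mass scale $\mu>0$. Following [M], define a character $\phi$ by
$$\mathcal F_x(w)=\int_0^{\varepsilon}s^wJ_x(s)\,ds,\qquad \phi(x)=\mu^{-zL}\,\mathcal F_x\Big(-\frac{D+z}{2}\Big).$$
Here $\varepsilon=\varepsilon_x>0$ is small, and $\mathcal F_x$ is continued analytically from large $\operatorname{Re}w$. Any other cutoff equal to $1$ near $s=0$ changes $\mathcal F_x$ by an entire function and affects none of the arguments.

Put $\Phi(z,u)=u^Y\phi(z)$ for $u\in\mathbb C^*$, and $\omega=\Phi^{-1}*d\Phi$. Since $u^Y$ respects convolution,
$$\omega=u^Y(a)\,dz+u^Y(b)\,\frac{du}{u},\qquad a=\phi^{-1}*\partial_z\phi,\quad b=\phi^{-1}*Y\phi.\tag{2}$$
This is the connection of [M]. It is *equisingular* if:

* it is invariant, meaning $\omega(z,\lambda u)=\lambda^Y\omega(z,u)$; and
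* the pullbacks of a solution of $\psi^{-1}*d\psi=\omega$ along holomorphic sections $u=u_1(z)$ and $u=u_2(z)$ with $u_1(0)=u_2(0)$ have the same negative Birkhoff factor.

Every solution is a constant left multiple of $\Phi$. Also, by uniqueness of the Birkhoff factorization $\psi=\psi_-^{-1}*\psi_+$, two loops have the same negative factor exactly when they differ on the right by an element of $G(\mathcal O)$. The second condition therefore reads
$$\Phi(z,u_1(z))^{-1}*\Phi(z,u_2(z))\in G(\mathcal O)\quad\text{whenever }u_1(0)=u_2(0).\tag{3}$$

### Results

The slices in [M] are generic, of dimension at most $c(\Gamma)$. Genericity is assumed in its introduction, in §3.2, and for Corollary 4.6, on which Theorem 5.3 rests. The dimension bound appears both as $\dim\Pi\le c(\Gamma)$ and as $\dim\mathbb P\Pi\le c(\Gamma)$. We allow the second, which includes the first.

**Theorem A** ([M, Theorem 5.3], for all forms). *Choose any $D$, any holomorphic forms $\alpha$ and any solutions $J_x$.*

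1. *For any collection of slices, $\omega$ is a flat, invariant, $\mathfrak g(K)$-valued connection of the form (2).*
2. *For generic slices with $\dim\mathbb P\Pi\le c(\Gamma)$, it is equisingular. In particular this holds for $\alpha=P_\Gamma^\ell\Omega$.*

"Generic" means lying in a dense Zariski open subset of the Grassmannian, which Lemma 3 specifies.

The statement of Theorem 5.3 does not repeat the word "generic", and the parameter space $\mathcal S_\Gamma$ used there contains every $\Pi$ with $\dim\Pi\le c(\Gamma)$. Read as a claim about all these slices, the theorem is true for even $D$ and false for odd $D$.

**Theorem B.**

1. *If $D$ is even, then $\omega$ is equisingular for arbitrary slices with $\dim\Pi\le c(\Gamma)$, arbitrary forms and arbitrary solutions.*
2. *Neither hypothesis can be dropped. For each odd $D$ there is a real slice with $\dim\Pi=c(\Gamma)$, and for each even $D$ one with $\dim\mathbb P\Pi=c(\Gamma)$, on which a period of $\alpha=\Omega$ gives a connection that is not equisingular.*

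In [M], slices may also be averaged against distributions. The remark ending Section 3 covers this.

## 3. Proof of Theorem A

### Meromorphy and flatness

A solution of a regular singular equation has a convergent expansion
$$J(s)=\sum_\lambda s^\lambda Q_\lambda(\log s).$$
The exponents lie in finitely many progressions $\lambda_0+\mathbb N$, and the $Q_\lambda$ are polynomials of bounded degree. We have
$$\int_0^\varepsilon s^{w+\lambda}(\log s)^r\,ds=\frac{(-1)^r\,r!}{(w+\lambda+1)^{r+1}}+\text{an entire function},$$
and a remainder $O(s^N)$ contributes a function holomorphic for $\operatorname{Re}w>-N-1$. Hence $\mathcal F_x$ is meromorphic and $\phi\in G(K)$.

Write $q_x=Q_{D/2-1}$ for the polynomial attached to $J_x$. The same formula shows that
$$\phi(x)\text{ has at most a simple pole at }z=0\iff q_x\text{ is constant}.\tag{4}$$

Logarithmic derivatives of a character are infinitesimal characters, so $a,b\in\mathfrak g(K)$. Invariance is visible in (2). Differentiating $\omega=\Phi^{-1}*d\Phi$ gives $d\omega+\omega\wedge\omega=0$. This proves part 1.

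### The connection is abelian

**Lemma 1.** *If $L\ge2$, then $2\le c(\Gamma)\le3$.*

*Proof.* Since $\Psi_\Gamma$ has degree at most one in each variable, it has no repeated factor. Thus $c(\Gamma)\ge2$.

The symmetric matrices of corank at least two form a cone of codimension three, on which $d\det$ vanishes. The preimage of this cone under $M_\Gamma$ contains $0$, so it has codimension at most three. It lies in $\Sigma$. ∎

**Lemma 2.** *Suppose that, for some integer $m$,*

* *$\dim\Pi<2m$ for all $x\in\mathcal X$ with $L\ge2$, and*
* *$J_x=0$ for all $x\in\mathcal X$ with $\dim\Pi<m$.*

*Then $\omega$ is equisingular if and only if every $\phi(x)$, $x\in\mathcal X$, has at most a simple pole.*

*Proof.* Let $A$ be the set of characters that vanish on all slices with $\dim\Pi<m$. In each term of the sum in (1), the two subspaces of $\Pi$ meet only in $0$, so one of them has dimension less than $m$. Therefore
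$$(\psi*\psi')(x)=\psi(x)+\psi'(x)\qquad(\psi,\psi'\in A,\ x\in\mathcal X).$$
Thus $A$ is a group whose law is addition on generators.

All pullbacks of $\Phi$ lie in $A$. So the character in (3) sends $x$ to
$$\big(u_2(z)^L-u_1(z)^L\big)\,\phi(x).\tag{5}$$
The first factor always vanishes at $z=0$. It vanishes to order exactly one for $u_1=1$ and $u_2=e^z$. The claim follows. ∎

### Generic slices have only nodes

A *node* is a singular point with nondegenerate Hessian.

**Lemma 3.** *For generic $\Pi$ with $k=\dim\mathbb P\Pi\le c(\Gamma)$, the sliced hypersurface has only nodes, and it is smooth if $\dim\Pi\le2$. The same holds for all subquotients of $(\Gamma,\Pi)$.*

*Proof.* The case $L=1$ is clear. Let $L\ge2$ and $c=c(\Gamma)\in\{2,3\}$.

By Bertini's theorem, the singular points of a generic slice lie in $\mathbb P\Sigma$. If $k<c$ there are none, and this includes the case $\dim\Pi\le2$. If $k=c$, the slice meets $\mathbb P\Sigma$ transversally, at general points $p$ of components $Z\subset\Sigma$ of codimension $c$.

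The kernel of the Hessian of $\Psi_\Gamma$ at $p$ contains $T_pZ$. It suffices to show that this Hessian has rank at least $c$, for then it is nondegenerate on every complement of $T_pZ$.

Choose $|E|-c$ coordinates that are algebraically independent on $Z$. Let $V$ be the affine $c$-plane through $p$ on which they are constant. Since $p$ is general, $V$ is a general fibre of the projection to these coordinates. It therefore meets $\Sigma$ in a finite set and, by generic smoothness, is transverse to the rest of $\{\Psi_\Gamma=0\}$. So $p$ is an isolated singular point of $\{\Psi_\Gamma|_V=0\}$.

Centre the remaining coordinates at $p$. Since it has degree at most one in each of them, $\Psi_\Gamma|_V$ is
$$a_{12}y_1y_2\qquad\text{or}\qquad a_{12}y_1y_2+a_{13}y_1y_3+a_{23}y_2y_3+a_{123}y_1y_2y_3 .$$
Suppose some $a_{ij}=0$. Then the first polynomial is zero, and the second is a product of two polynomials vanishing at $p$. In neither case is the singular point isolated. Hence the Hessian determinant, $-a_{12}^2$ or $2a_{12}a_{13}a_{23}$, is nonzero.

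Finally, let $\Gamma'$ be a subquotient with edge set $S\subsetneq E$. Since $\dim\Pi\le4$ and $\Pi$ is generic, $\dim(\Pi\cap\mathbb C^S)\le3\le c(\Gamma')+1$. The rational map $\Pi\mapsto\Pi\cap\mathbb C^S$ between Grassmannians is $GL(\mathbb C^S)$-equivariant, hence dominant. So the induced slice is generic too. There are only finitely many $\Gamma'$. ∎

### Conclusion

By Lemmas 1 and 3, Lemma 2 applies with $m=3$.

At a node the vanishing homology is one-dimensional, so continuation around $s=0$ multiplies each period by a scalar. Each $Q_\lambda(y)$ is therefore proportional to its translate $Q_\lambda(y+2\pi i)$, and a polynomial with this property is constant. By (4), every $\phi(x)$ has at most a simple pole. By Lemma 2, $\omega$ is equisingular. ∎

**Explicit formulas.** The proof gives, on generators,
$$\omega(x)=d\big(u^L\phi(x)\big),\qquad \phi(x)=-\frac{2q_x}{z}+O(1),\qquad \phi_-(x)=\frac{2q_x}{z}.$$
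The counterterm is visibly independent of $\mu$. The irregular singularity is the double pole $a(x)=2q_x/z^2+O(1)$.

**Remark on distributions.** The generators in [M] are pairs $(\Gamma,\sigma)$, where $\sigma$ is a distribution on the space of slices, applied to Laurent coefficients. Our generators are the point masses. The coproduct must be linear in $\sigma$, so it is the pushforward of $\sigma$ along (1). Convolutions are thus computed slice by slice and then paired with $\sigma$.

The flatness identity and the vanishing of the polar coefficients of (5) hold slice by slice. They therefore hold after pairing with any $\sigma$ on the slices considered for which $\phi(\Gamma,\sigma)$ is defined. Also, [M] omits some terms of the sum in (1) on dimensional grounds. This makes no difference, since every term of that sum contributes zero in Lemma 2.

## 4. Special slices: proof of Theorem B

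This section is not needed for Theorem A.

### Part 1

By Lemma 1, all slices with $L\ge2$ have $\dim\Pi\le3$. Since $J_x=0$ for $\dim\Pi\le1$, Lemma 2 applies with $m=2$. By (4), we must show that $q_x$ is constant.

We use the following classical fact (compare [Du]) and include the linking-number proof.

**Lemma 4.** *The monodromy $T$ of an isolated singularity in $k\le2$ variables satisfies $\ker(T-1)\cap\operatorname{im}(T-1)=0$.*

*Proof.* For $k=1$, the monodromy permutes a finite set and so has finite order.

For $k=2$, let $\Lambda=\Lambda_1\cup\dots\cup\Lambda_r\subset S^3$ be the link, and use real coefficients. The Milnor fibration $S^3\setminus\Lambda\to S^1$, with fibre $F$, has the exact Wang sequence [Mi]
$$H_2(S^3\setminus\Lambda)\to H_1(F)\xrightarrow{\,T-1\,}H_1(F)\xrightarrow{\ \iota\ }H_1(S^3\setminus\Lambda).$$
By Alexander duality the first space has dimension $r-1$. Hence $\dim\ker(T-1)\le r-1$.

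Push $\Lambda_i$ into $F$ to obtain a class $\kappa_i\in\ker(T-1)$, and put $m_{ij}=\operatorname{lk}(\kappa_i,\Lambda_j)$. For $i\ne j$ this is the intersection multiplicity of two branches, so $m_{ij}=m_{ji}>0$. Since $\sum_i\kappa_i=0$, we also have $\sum_i m_{ij}=0$. Therefore
$$\sum_{i,j}m_{ij}v_iv_j=-\sum_{i<j}m_{ij}(v_i-v_j)^2,$$
and $(m_{ij})$ has rank $r-1$.

The classes $\iota\kappa_i$ thus span a space of dimension at least $r-1$, so $\iota$ is injective on $\ker(T-1)$. It vanishes on $\operatorname{im}(T-1)$, which proves the lemma. ∎

Let $q_\delta$ be the polynomial $Q_{D/2-1}$ of the period over $\delta$. Since $D/2-1$ is an integer,
$$q_{(T-1)\delta}(y)=q_\delta(y+2\pi i)-q_\delta(y).$$
This difference operator lowers degrees, so $\delta\mapsto q_\delta$ vanishes on $\operatorname{im}(T-1)^N$ for large $N$. By Lemma 4, that image equals $\operatorname{im}(T-1)$. Hence every $q_\delta$ is periodic, and so constant. ∎

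### Part 2

We use the polynomials
$$g=y_1^2y_2^2+y_1^6+y_2^6\quad(k=2),\qquad g=y_1^2y_2^2+y_1^6+y_2^6+y_3^2\quad(k=3).$$
Each has an isolated critical point at $0$. The first polynomial, and the idea of detecting logarithms on a real cycle, go back to Malgrange [Ma].

**Realizing $g$ as a slice.** Powers of real linear forms span the real polynomials without constant term. We can therefore write
$$g=\sum_{j=1}^n p_j(l_j(y)),\qquad p_j(v)=c_j\,v(v-1)\cdots(v-m_j+1),$$
with nonzero real linear forms $l_j$, real $c_j\ne0$ and $m_j\ge1$. The $l_j$ span all linear forms, because the critical point is isolated, so $n\ge2$. Some $m_j$ is at least $6$.

Let $\Gamma$ be an $n$-cycle whose $j$th edge is replaced by $m_j$ parallel edges. Adding external legs makes it a graph of a $\varphi^N$ theory. Let $\Pi$ be the image of the linear map
$$t_{j,i}=p_j'(i)\,\big(l_j(y)-i\,y_0\big),\qquad 0\le i<m_j .$$
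The coordinates $t_{j,0}$ determine $y$, and then any $t_{j,1}$ determines $y_0$. So $\dim\Pi=k+1$.

In the chart $y_0=1$ we have, for constants $C_j\ne0$,
$$\prod_i t_{j,i}=C_j\,p_j(l_j),\qquad \sum_i\frac1{t_{j,i}}=\frac1{p_j(l_j)} .$$
The second identity is the partial fraction expansion of $1/p_j$. Multiplying the two gives $\sum_i\prod_{i'\ne i}t_{j,i'}=C_j$.

A spanning tree omits one bundle of parallel edges and uses exactly one edge from each other bundle. Hence
$$\Psi_\Gamma|_\Pi=\sum_jC_j\,p_j(l_j)\prod_{j'\ne j}C_{j'}=C_1\cdots C_n\;g .$$
After rescaling the parametrization we have $f=g$, and $\Omega$ is a nonzero constant times $dy=dy_1\wedge\dots\wedge dy_k$.

The Main Theorem of [DSW], applied to graphs, gives $c(\Gamma)=3$ for every 2-connected graph with first Betti number at least two. Our $\Gamma$ is such a graph. So $\dim\Pi=c(\Gamma)$ for $k=2$, and $\dim\mathbb P\Pi=c(\Gamma)$ for $k=3$.

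**A double pole.** For $s>0$, the real level sets $\delta(s)=\{g=s\}\cap\mathbb R^k$ are smooth and compact, and they shrink to $0$ as $s\to0$. They form a flat family of cycles in the Milnor fibres. For the period of $dy$ over them,
$$\mathcal F_x(-v)=\int_{\{g<\varepsilon\}\cap\mathbb R^k}g^{-v}\,dy .$$

Write $\boldsymbol\Gamma$ for Euler's function and put $v'=v-(k-2)/2$. We claim that
$$\int_{\mathbb R^k}g^{-v}\,dy=\frac{\pi^{(k-2)/2}\;\boldsymbol\Gamma(3v'-1)\,\boldsymbol\Gamma(\tfrac12-v')^2}{3\,\boldsymbol\Gamma(v)}\qquad\big(\tfrac13<v'<\tfrac12\big).\tag{6}$$
To see this, insert $\boldsymbol\Gamma(v)g^{-v}=\int_0^\infty\tau^{v-1}e^{-\tau g}\,d\tau$. If $k=3$, integration over $y_3$ gives a factor $\sqrt{\pi/\tau}$. Restrict to $y_1,y_2>0$, at the cost of a factor $4$, and substitute
$$A_0=\tau y_1^2y_2^2,\qquad A_1=\tau y_1^6,\qquad A_2=\tau y_2^6 .$$
In logarithmic coordinates this substitution has determinant $12$, and $\tau^{v'}y_1y_2=A_0^{3v'-1}(A_1A_2)^{1/2-v'}$. The integral splits into three Euler integrals, which gives (6).

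The part of (6) over $\{g\ge\varepsilon\}$ converges in the stated range, so it converges and is holomorphic for all $\operatorname{Re}v'>1/3$. Thus $\mathcal F_x(-v)$ has double poles at $v'=\frac12,\frac32,\dots$. These are the points $v=D/2$ with $D$ odd when $k=2$, and with $D$ even when $k=3$.

Choose the zero solution on all other slices. Lemma 2 applies with $m=3$ and shows that $\omega$ is not equisingular. ∎

These examples have exactly the mass dependence $\mu^{-zL}$ of a Feynman integral. That dependence alone therefore cannot give equisingularity, and some information about the singularities of the slice, such as Lemma 3 or Lemma 4, is needed in any proof.
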